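\documentclass[preprint,12pt,nopreprintline]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\journal{}
\begin{document}
\begin{frontmatter}
\title{Large-data stability and sharp decay of radial steady states for the viscous vector Burgers equation in an exterior domain with positive far field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider the viscous vector Burgers equation outside a ball of radius $r_0$ in $\R^n$, $n\ge2$, and its radial steady state with positive far field and boundary speed $v_-$. If $v_-r_0/\mu\ge2(n-1)$, every continuous perturbation that vanishes on the sphere and at infinity decays uniformly, whatever its size and vorticity. For all parameter values, the same holds on an open set containing every perturbation that is symmetric under $n$ independent reflections. Again for all parameter values, a decaying perturbation with initial tail $O(|x|^{-\gamma})$ is $O(t^{-\gamma/(1+\gamma)})$ if $\gamma<1$ and $O(t^{-1/2})$ if $\gamma>1$. Both rates are optimal, and in the second case the asymptotic profile is a Burgers diffusion wave whose mass depends on the direction. The main new tool compares all directional components of the solution at once with a radial solution in dimension $n+2$.
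\end{abstract}
\end{frontmatter}

\section{Introduction and main results}

\subsection{Background and relation to previous work}
Fix $n\ge2$ and $\mu,r_0,b>0$. Put $\Omega=\{x\in\R^n:|x|>r_0\}$, $r=|x|$ and $\omega=x/r$. We are interested in the large-time behavior of the $\R^n$-valued solution of
\begin{equation}\label{eq:pde}
\begin{cases}
u_t+(u\cdot\nabla)u=\mu\Delta u,&t>0,\ x\in\Omega,\\
u(t,r_0\omega)=v_-\omega,&t\ge0,\\
u(t,r\omega)-b\omega\to0,&r\to\infty,\\
u(0,x)=u_0(x).
\end{cases}
\end{equation}
The Cole--Hopf transformation \cite{Hopf,Cole} linearizes the equation for gradient fields. Outside the radial class it does not solve \eqref{eq:pde}, since the boundary condition creates vorticity even if there is none initially.

Radial solutions were studied by Hashimoto and Matsumura \cite{HM}, by Yang, Zhao and Zhao \cite{YZZ}, and by Zhao and Zhao \cite{ZZ}. The nonradial results known to us all require small perturbations. Hashimoto \cite{Hashimoto} treated small steady states with zero far field for $n\ge3$. Q.~Zhao treated negative far fields in \cite{ZhaoNeg} and positive far fields in \cite{Zhao}.

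The paper \cite{Zhao} is our starting point. It proves that perturbations $v_0$ that are small in $L^\infty$ decay uniformly. It also shows that they remain of size $O(\norm{v_0}_\infty^{2/(n+2)})$, and that they are $O(t^{-1/4})$ if $v_0$ has compact support. We remove the smallness assumption, for all data in an explicit parameter range and for reflection-symmetric data in the whole range. We also replace both estimates by optimal ones.

\subsection{Positive far-field stationary states}
With $\nu=(n-2)/2$, $\kappa=b/(2\mu)$ and the modified Bessel function $K_\nu$, let
\[
s(r)=r^{-\nu}K_\nu(\kappa r),\qquad
\phi(r)=-2\mu\frac{s'(r)}{s(r)}=b\frac{K_{\nu+1}(\kappa r)}{K_\nu(\kappa r)},\qquad w=\phi(r)\omega .
\]
As in \cite{Zhao}, we take $v_-=\phi(r_0)$, so that $w$ is a steady solution of \eqref{eq:pde}. The relevant dimensionless number is
\[
\alpha=v_-r_0/\mu .
\]
By Lemma~\ref{lem:rphi} below,
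\begin{equation}\label{eq:alpha}
\alpha>n-2+\sqrt{(n-2)^2+(br_0/\mu)^2}>2(n-2).
\end{equation}

\subsection{Main results}
Let $X_0$ be the space of continuous vector fields on $\overline\Omega$ that vanish on $\partial\Omega$ and at infinity, with the supremum norm. Each $v_0=u_0-w\in X_0$ generates a unique global solution $u=w+v$ (Lemma~\ref{lem:known}). The basin of attraction of $w$ is
\[
\BB=\{v_0\in X_0:\ \norm{v(t)}_\infty\to0\text{ as }t\to\infty\}.
\]
For a unit vector $e$ let $R_e=I-2e\otimes e$. We call $v_0$ \emph{mirror symmetric} if $v_0\circ R_e=R_ev_0$ for $n$ linearly independent unit vectors $e$. For example, this holds if, for each $i$, the $i$th component is odd in $x_i$ and even in the other variables. Such fields need not be radial or irrotational.

\begin{theorem}[Stability under large perturbations]\label{thm:main}
Let $n\ge2$ and $b,\mu,r_0>0$.
\begin{enumerate}
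\item[(i)] If $\alpha\ge2(n-1)$, then $\BB=X_0$. That is, $\norm{u(t)-w}_\infty\to0$ for every $v_0\in X_0$.
\item[(ii)] For every value of $\alpha$, the set $\BB$ is open in $X_0$ and contains all mirror symmetric $v_0\in X_0$.
\end{enumerate}
\end{theorem}

To describe the asymptotics, set $\mathsf E(q)=(4\pi)^{-1/2}\int_{-\infty}^qe^{-p^2/4}\dd p$ and
\[
Z_m(t,\xi)=-2\mu\log\Bigl(1+(e^{-m/(2\mu)}-1)\,\mathsf E\bigl(\xi/\sqrt{\mu t}\bigr)\Bigr),\qquad
\mathcal N_m=\partial_\xi Z_m .
\]
Thus $\mathcal N_m$ is Hopf's self-similar solution of the one-dimensional Burgers equation with mass $m\in\R$.

\begin{theorem}[Sharp decay and asymptotic profile]\label{thm:rate}
Let $n\ge2$ and $b,\mu,r_0>0$ be arbitrary. Suppose that $v_0\in\BB$ and $|v_0(x)|\le A|x|^{-\gamma}$.
\begin{enumerate}
\item[(i)] If $0<\gamma<1$, then $\norm{v(t)}_\infty\le C(1+t)^{-\gamma/(1+\gamma)}$.
\item[(ii)] If $\gamma>1$, then $\norm{v(t)}_\infty\le C(1+t)^{-1/2}$. Moreover, the integrals $\int_{r_0}^\infty v(t,r\omega)\cdot\omega\dd r$ converge as $t\to\infty$, uniformly in $\omega$, to a continuous function $M(\omega)$, and
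\begin{equation}\label{eq:profile}
\lim_{t\to\infty}\sqrt t\,\sup_{x\in\Omega}\bigl|v(t,x)-\mathcal N_{M(\omega)}(t,r-bt)\,\omega\bigr|=0 .
\end{equation}
\item[(iii)] In each case there are arbitrarily small data for which the reverse inequality holds for large $t$, with a positive constant. In case (ii) they can be taken compactly supported.
\end{enumerate}
The constant $C$ may depend on $v_0$.
\end{theorem}

\begin{corollary}[Lipschitz stability]\label{cor:lip}
There is $C=C(n,b,\mu,r_0)$ such that $\sup_{t\ge0}\norm{v(t)}_\infty\le C\norm{v_0}_\infty$ for all $v_0\in X_0$.
\end{corollary}

\begin{remark}[The parameter range]
By \eqref{eq:alpha}, Theorem~\ref{thm:main}(i) applies whenever $br_0/\mu\ge2\sqrt{n-1}$. For $n=3$ its hypothesis is exactly $br_0/\mu\ge2$. We do not know whether $\BB=X_0$ in the remaining interval $2(n-2)<\alpha<2(n-1)$. There, Theorem~\ref{thm:main}(ii) still contains the small-data theorem of \cite{Zhao}, which corresponds to a neighborhood of $v_0=0$. We do not determine the exact rate for the borderline tail $\gamma=1$.
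\end{remark}

\subsection{Notation}
From now on we rescale so that $\mu=r_0=1$; then $v_-=\alpha$. We write
\[
v=a\omega+z,\quad z\cdot\omega=0,\qquad h=\phi-\frac{n-1}r,\qquad
L=\partial_t+u\cdot\nabla-\Delta .
\]
Every component of $u$ is annihilated by $L$. For a radial function $\Psi$,
\[
L\Psi=\Psi_t+(h+a)\Psi_r-\Psi_{rr},\qquad h+a=u\cdot\omega-\frac{n-1}r .
\]
The letter $e$ denotes a unit vector, and $y=x\cdot e$. The operators $\nabla_S$ and $\Delta_S$ act on $\Sn$. We put $C_2=1$ and $C_n=2(n-2)$ for $n\ge3$, and note that $C_n\le n^2/4$. The number $K$ is a strict upper bound for $b+\sup|u|+\sup|v|$. Generic constants $C,c>0$ are independent of $t$ and $x$.

\subsection{Main ideas and organization}
The component $u\cdot e$ is transported in the direction $e$ by itself, so it can be compared with planar Burgers solutions. This gives $u\cdot e\ge-2/y$ on $\{y>0\}$ in the limit $t\to\infty$. We improve this to $u\cdot e\ge gy-2/y$, where $g(t,r)x$ is a radial solution in dimension $n+2$. The comparison is made for all $e$ at once. Minimality in $e$ then determines the whole vector $u$ at a contact point, and hence the drift. The resulting outflow is strong enough to give a Liouville theorem. For mirror symmetric data, the components normal to the mirrors form a cooperative system, and we can compare in dimension $n$ with no loss.

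Maximum principles for convex sets of values go back to Weinberger \cite{Weinberger}; see \cite{ChowLu} for time-dependent sets. Positivity of the components normal to the mirrors of a reflection group was used for Allen--Cahn systems in \cite{AF,BFS}. From \cite{Zhao} we take the facts in Lemma~\ref{lem:known}, the barrier \eqref{eq:chi}, the use of angular momentum, and the plan of treating a moving annulus by one-dimensional comparison.

Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:dir} proves local convergence, and Section~\ref{sec:tails} shows that it implies uniform convergence. Section~\ref{sec:rates} deals with the rates and the profile. Section~\ref{sec:proof} completes the proofs.

\section{Properties of the steady state and of the global solution}\label{sec:prelim}

\begin{lemma}[Results of \cite{Zhao}]\label{lem:known}
\begin{enumerate}
\item[(a)] \textup{(Lemma 2.1 there.)} We have $\phi'+(n-1)\phi/r=(\phi^2-b^2)/2$ and $0<-\phi'\le C_nr^{-2}$. Also $h-b=O(r^{-2})$ and $h'=O(r^{-3})$.
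\item[(b)] \textup{(Lemmas 2.2 and 2.4.)} For each $v_0\in X_0$ there is a unique global bounded mild solution with $v\in C([0,\infty);X_0)$ and with $\sqrt t\norm{\nabla v(t)}_\infty$ locally bounded. It is classical for $t>0$, and $\sup_{t\ge1}\norm{v(t)}_{C^2_b}$ is bounded in terms of $\sup|u|$.
\item[(c)] \textup{(Lemma 3.2.)} There are $\eps_1,\lambda>0$ such that $\norm{v}_\infty\le\eps_1$ on $[t_1,t_2]$ implies $\norm{sv(t_2)}_2\le e^{-\lambda(t_2-t_1)}\norm{sv(t_1)}_2$.
\item[(d)] \textup{(Theorem 1.1 and Corollary 1.4.)} There are $\eps_*,C>0$ such that $\norm{v_0}_\infty<\eps_*$ implies $v_0\in\BB$ and $\sup_t\norm{v(t)}_\infty\le C\norm{v_0}_\infty^{2/(n+2)}$.
\end{enumerate}
\end{lemma}

The maximum principle gives $|u|\le\norm{u_0}_\infty$. We have $Lv=-(\nabla w)v$, and the symmetric matrix $\nabla w$ has eigenvalues $\phi'$ and $\phi/r>0$. Hence
\begin{equation}\label{eq:kato}
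L|v|\le C_nr^{-2}|v|\qquad\text{wherever }v\ne0 .
\end{equation}
With $A_0=2C_n/b$, the function $\chi=1-A_0/r$ satisfies
\begin{equation}\label{eq:chi}
(L-C_nr^{-2})\chi\ge A_0r^{-2}(h+a-b/2).
\end{equation}
By standard parabolic theory \cite{LSU}, $u$ is bounded in a parabolic H\"older space of order greater than two on all unit cylinders in $t\ge1$, up to the boundary. We also have $s\ge ce^{-\alpha r/2}$, because $\phi\le\alpha$. The local estimates for the linear system $Lv=-(\nabla w)v$ therefore give
\begin{equation}\label{eq:local}
\sum_{j=0}^2|\nabla^jv(t,x)|\le Ce^{\alpha r/2}\sup_{t-1\le t'\le t}\norm{sv(t')}_2,\qquad t\ge2,
\end{equation}
where $C$ depends only on $\sup|u|$ and the parameters.

Finally, the radial component of the equation (see \cite[Lemma~5.1]{Zhao}) can be written as
\begin{equation}\label{eq:radial}
\begin{gathered}
a_t+(b+a)a_r+r^{-1}z\cdot\nabla_Sa-a_{rr}-r^{-2}\Delta_Sa=F,\\
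F=-\frac2r\operatorname{div}z+\frac{|z|^2}r-\bigl((h-b)a\bigr)_r .
\end{gathered}
\end{equation}

\begin{lemma}[Monotonicity of $r\phi$]\label{lem:rphi}
We have $(r\phi)'>0$, and \eqref{eq:alpha} holds.
\end{lemma}
\begin{proof}
The function $p=r\phi$ satisfies $2rp'=p^2-2(n-2)p-b^2r^2$. At a zero of $p'$ this gives $p''=-b^2<0$. So if $p'\le0$ somewhere, then $p'<0$ from there on, which contradicts $p\to\infty$. The inequality $p'(1)>0$ is \eqref{eq:alpha}.
\end{proof}

We shall use the following form of the maximum principle. Let $E\subset\Sn$ be compact, let $Y\ge0$ be continuous on $[t_1,t_2]$, and put
\[
D=\{(t,x,e)\in[t_1,t_2]\times\overline\Omega\times E:\ y>Y(t)\}.
\]
For $\delta,\Lambda>0$ let $\eta=\delta e^{\Lambda(t-t_1)}r$. A \emph{contact point} of a function $G$ on $D$ is a point with $t>t_1$ and $r>1$ at which $G+\eta=0$, while $G+\eta\ge0$ on $D$ up to that time.

\begin{lemma}[First contact]\label{lem:contact}
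Let $G$ be continuous and bounded below on $D$, and $C^{1,2}$ in $(t,x)$ for $t>t_1$, $r>1$. Suppose that $G\ge0$ for $t=t_1$ and for $r=1$, and that $\liminf G\ge0$ at every point of $\{y=Y(t)\}$. If $LG\ge-C\eta$ at all contact points, with $C$ independent of $\delta$ and $\Lambda$, then $G\ge0$.
\end{lemma}
\begin{proof}
We have $L\eta\ge(\Lambda-K-n)\eta$. Take $\Lambda>K+n+C$. The set $\{G+\eta\le0\}$ is a compact subset of $D$ that avoids $t=t_1$ and $r=1$. If it is nonempty, an earliest point of it is a contact point, and $L(G+\eta)\le0$ there. This contradicts the choice of $\Lambda$. Now let $\delta\downarrow0$.
\end{proof}

\section{Directional comparison and local convergence}\label{sec:dir}

\begin{lemma}[Planar barriers]\label{lem:planar}
Let $v_0\in X_0$ and $\eps>0$. There is $T_\eps$ such that the following hold.
\begin{enumerate}
\item[(a)] $u\cdot e\ge-\eps-2/y$ for all $e$, all $y>0$ and $t\ge T_\eps$.
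\item[(b)] If $v_0\circ R_e=R_ev_0$, then $u\cdot e\ge-\eps-2/(\eps(t-T_\eps))$ for $y>0$ and $t>T_\eps$.
\item[(c)] $|z|\le2\eps+Cr^{-1/2}$ for $t\ge T_\eps$, with $C$ independent of $\eps$.
\end{enumerate}
If $|v_0|\le Ar^{-\gamma}$ with $0<\gamma\le1$, then $|z|\le Cr^{-\gamma/(1+\gamma)}$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Let $U(t,y)$ satisfy $U\le0$, $U_y\ge0$ and $U_t+UU_y\le U_{yy}$. The function $G=u\cdot e-U$ is bounded below, and $G\ge\alpha y\ge0$ on the sphere. At a contact point $u\cdot e=U-\eta$, so
\[
LG=-(U_t+UU_y-U_{yy})+\eta U_y\ge0 .
\]
To apply Lemma~\ref{lem:contact} it remains to check the initial time and the plane $y=Y(t)$.

Choose $R$ with $|v_0|\le\eps$ for $r\ge R$, and put $T_\eps=R/\eps$. Since $w\cdot e>0$ for $y>0$, we have $u_0\cdot e\ge-\eps$ for $y>R$. On $[0,T_\eps]$ use the exact solution
\[
U=-\eps-\frac2{y+\eps(t-T_\eps)},\qquad Y(t)=\eps(T_\eps-t),
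\]
which tends to $-\infty$ at $y=Y(t)$. For $t\ge T_\eps$ continue with the subsolution $-\eps-2/y$ and $Y=0$. This proves (a). In case (b), uniqueness shows that $u(t)$ commutes with $R_e$, so $u\cdot e=0$ on $y=0$. We may then continue with the exact solution and $Y=0$, which proves (b).

If $|v_0|\le Ar^{-\gamma}$, take $Y=1$ and $U=-ky^{-\gamma}$ with $k=\max\{2,A,K\}$. This is a subsolution, because
\[
UU_y-U_{yy}=-k\gamma y^{-\gamma-2}(ky^{1-\gamma}-\gamma-1)\le0\qquad(y\ge1).
\]
Hence $u\cdot e\ge-ky^{-\gamma}$ for $y>1$.

Now suppose that $z\ne0$ at $(t,x)$, and let $0<y\le r/2$. The unit vector $e=(y/r)\omega-(1-y^2/r^2)^{1/2}z/|z|$ satisfies $x\cdot e=y$, and
\[
|z|\le2Ky/r-2u\cdot e .
\]
Taking $y=\sqrt r/2$ gives (c). Taking $y=r^{1/(1+\gamma)}$ for large $r$ gives the last assertion.
\end{proof}

For $g=g(t,r)$ put
\[
\RR_Ng=g_t+g^2+rgg_r-g_{rr}-\frac{N+1}rg_r .
\]
The field $g(t,|x|)x$ solves the Burgers equation in $\R^N$ exactly when $\RR_Ng=0$. We call a smooth function $g$ on $\{t\ge t_1,\ r\ge1\}$ \emph{admissible} if $g\ge0$, $g_r\le0$, and $rg_r$ is bounded on bounded time intervals.

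\begin{lemma}[Radial solutions starting from rest]\label{lem:rest}
There are admissible functions $g_1,g_2$ on $t\ge0$ that vanish at $t=0$, with $rg_i$ bounded on bounded time intervals, such that
\begin{align*}
\RR_{n+2}\,g_1&=0,& g_1(t,1)&\le2n,& \lim_{t\to\infty}g_1(t,r)&=2n/r^2,\\
\RR_n\,g_2&=0,& g_2(t,1)&\le\alpha,& \lim_{t\to\infty}g_2(t,r)&=\phi(r)/r .
\end{align*}
\end{lemma}
\begin{proof}
Let $\Gamma_N(\tau,r)=\tau^{-N/2}e^{-r^2/(4\tau)}$. For a continuous function $k\ge0$ set
\[
\theta=1+\Theta,\qquad \Theta=\int_0^tk(t-\tau)\Gamma_N(\tau,r)\dd\tau,\qquad g=-\frac{2\theta_r}{r\theta}.
\]
For $r\ge1$, the function $\theta$ is a smooth solution of the heat equation in $\R^N$. The Cole--Hopf transformation gives $\RR_Ng=0$. Clearly $g\ge0$ and $g(0,r)=0$, and $rg$ and $rg_r$ are bounded on bounded time intervals. As a function of $\varrho=r^2$, $\theta$ is a positive mixture of exponentials, so it is log-convex by H\"older's inequality. Since $g=-4\partial_\varrho\log\theta$, we get $g_r\le0$.

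For $g_1$ take $N=n+2$ and $k(t)=\delta\sqrt t$. The identity $(-r\partial_r-n)\Gamma_{n+2}=2\partial_\tau\Gamma_n$ and an integration by parts give
\[
J:=-r\Theta_r-n\Theta=\delta\int_0^t(t-\tau)^{-1/2}\Gamma_n(\tau,r)\dd\tau .
\]
We have $\Gamma_n\le C\tau^{-1/2}$ for $r\ge1$, so $0\le J\le n$ if $\delta$ is small. Thus $r^2g=2(n\Theta+J)/(1+\Theta)\le2n$. The limit is $2n$ because $\Theta\to\infty$.

For $g_2$ take $N=n$ and $k(t)=\delta e^{\kappa^2t}$. The integral $\int_0^\infty e^{-\kappa^2\tau}\Gamma_n(\tau,r)\dd\tau$ is a positive multiple of $s(r)$ \cite[(10.32.10)]{DLMF}. Hence $g\to\phi/r$. The relation $-2s'(1)=\alpha s(1)$ reads $\int_0^\infty(\tau^{-1}-\alpha)e^{-\kappa^2\tau}\Gamma_n(\tau,1)\dd\tau=0$. So at $r=1$,
\begin{align*}
-2\theta_r-\alpha\theta&=-\alpha+\delta\int_t^\infty(\alpha-\tau^{-1})e^{\kappa^2(t-\tau)}\Gamma_n(\tau,1)\dd\tau\\
&\le-\alpha+\delta\alpha\kappa^{-2}\sup_\tau\Gamma_n(\tau,1).
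\end{align*}
This is negative for small $\delta$, and then $g(t,1)\le\alpha$.
\end{proof}

An \emph{entire solution} is a classical solution of the Burgers equation on $\R\times\overline\Omega$, with $u$ and $\nabla u$ bounded and with $u=\alpha x$ on the sphere. No limit at infinity is prescribed. We keep the notation $v=u-w$, and \eqref{eq:kato} remains valid.

\begin{lemma}[Comparison with dimension $n+2$]\label{lem:shift}
Let $u$ be an entire solution. Let $g$ be admissible on $t\ge t_1$, with $rg$ bounded on bounded time intervals, $\RR_{n+2}g\le0$ and $g(t,1)\le\alpha+2$. If
\[
u\cdot e\ge gy-2/y\qquad\text{for all }e\in\Sn\text{ and }y>0
\]
holds at $t=t_1$, then it holds for all $t\ge t_1$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:contact} to $G=u\cdot e-gy+2/y$, with $E=\Sn$ and $Y=0$. This function is bounded below and tends to $+\infty$ as $y\downarrow0$. On the sphere $0<y\le1$, so $G\ge-2y+2/y\ge0$ there.

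At a contact point, $G$ has a local minimum with respect to $e\in\Sn$. Therefore $u-(g+2y^{-2})x$ is parallel to $e$. Together with $u\cdot e=gy-2/y-\eta$, this determines $u$:
\[
u=(g+2y^{-2})x-(4/y+\eta)e .
\]
Since $y\le r$, it follows that
\begin{equation}\label{eq:drift}
u\cdot\omega=rg+\frac{2r}{y^2}-\frac4r-\frac{\eta y}r\ge rg-\frac2r-\eta .
\end{equation}
Now $Lu=0$ and $\Delta(gy)=y(g_{rr}+(n+1)g_r/r)$, so
\[
-LG=y\Bigl(g_t+g_r\,u\cdot\omega-g_{rr}-\frac{n+1}rg_r\Bigr)+\Bigl(g+\frac2{y^2}\Bigr)u\cdot e+\frac4{y^3}.
\]
The last two terms add up to $g^2y-\eta(g+2y^{-2})\le g^2y$. Using $g_r\le0$ and \eqref{eq:drift}, we obtain
\[
-LG\le y\,\RR_{n+2}g+\eta r|g_r|\le C\eta .\qedhere
\]
\end{proof}

For a mirror symmetric $v_0$, let $\Sigma$ be the set of all $e$ with $v_0\circ R_e=R_ev_0$. This set is compact, satisfies $\Sigma=-\Sigma$, and spans $\R^n$. It carries a positive measure $\mathfrak m$ such that
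\begin{equation}\label{eq:frame}
\int_\Sigma e\otimes e\dd\mathfrak m(e)=I,\qquad\text{and hence}\quad\mathfrak m(\Sigma)=n .
\end{equation}
To see this, let $\mathcal G$ be the compact group of orthogonal maps commuting with $v_0$. It preserves $\Sigma$. Split $\R^n$ orthogonally into $\mathcal G$-irreducible subspaces. For $e\in\Sigma$, each of them is invariant under $R_e$, so it either contains $e$ or is orthogonal to $e$. Since $\Sigma$ spans, each subspace contains some $e_j\in\Sigma$. The Haar average of $e\otimes e$ over the orbit of $e_j$ is symmetric and commutes with $\mathcal G$. By irreducibility it is a positive multiple of the projection onto that subspace. A weighted sum of these averages gives \eqref{eq:frame}.

\begin{lemma}[Comparison in the presence of mirrors]\label{lem:mirror}
Let $u$ be an entire solution with $u\cdot e=0$ on $\{y=0\}$ for every $e\in\Sigma$. Let $g$ be admissible on $t\ge t_1$, and assume one of the following:
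\begin{enumerate}
\item[$(+)$] $\RR_ng\le0$, $g(t,1)\le\alpha$, and $rg$ is bounded on bounded time intervals;
\item[$(-)$] $\RR_ng\ge0$ and $g(t,1)\ge\alpha$.
\end{enumerate}
Put $V=\pm(u-gx)$ accordingly. If $V\cdot e\ge0$ for all $e\in\Sigma$ and $y>0$ at $t=t_1$, then this remains true for $t\ge t_1$.
\end{lemma}
\begin{proof}
The function $G=V\cdot e$ is bounded below on $\{y>0\}$, vanishes on $\{y=0\}$, and is nonnegative on the sphere. A direct computation gives
\[
LV=\mp(\RR_ng)x-gV-g_r(V\cdot\omega)x .
\]
Take $E=\Sigma$ and $Y=0$. At a contact point, $(\omega\cdot e')(V\cdot e')\ge-\eta$ for every $e'\in\Sigma$, because $\Sigma=-\Sigma$. By \eqref{eq:frame}, $V\cdot\omega\ge-n\eta$. Hence $LG\ge g\eta-nr|g_r|\eta\ge-C\eta$, and Lemma~\ref{lem:contact} applies.
\end{proof}

\begin{lemma}[Liouville theorems]\label{lem:liouville}
An entire solution equals $w$ in each of the following cases.
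\begin{enumerate}
\item[(i)] $\alpha\ge2(n-1)$, and $u\cdot e\ge-2/y$ for all $e$ and $y>0$.
\item[(ii)] For all $e\in\Sigma$, we have $u\cdot e=0$ on $\{y=0\}$ and $u\cdot e\ge0$ on $\{y>0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $2n\le\alpha+2$, Lemma~\ref{lem:shift} applies to $g_1(t-t_1,r)$. Take $e=\omega$ and let $t_1\to-\infty$. This gives
\[
u\cdot\omega\ge\frac{2(n-1)}r,\qquad\text{that is,}\qquad h+a\ge\frac{n-1}r .
\]
The function $\psi=2r^{n/2}-r^{n/2-1}\ge r^{n/2}$ is increasing. Therefore
\[
L\psi\ge\frac{n-1}r\psi'-\psi''=\frac{n^2}{4r^2}\psi+r^{n/2-3}\ge\Bigl(\frac{C_n}{r^2}+\frac1{2r^3}\Bigr)\psi .
\]
Given $\eps>0$, choose $R$ with $\eps R^{n/2}>K$, and put
\[
\Psi=\bigl(\eps+Ke^{-(t-t_1)/(2R^3)}\bigr)\psi .
\]
On $1\le r\le R$ this is a strict supersolution of \eqref{eq:kato}. It exceeds $|v|$ at $t=t_1$, at $r=1$, and for $r\ge R$. Hence $|v|\le\Psi$. Letting $t_1\to-\infty$ and then $\eps\downarrow0$ gives $v=0$.

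(ii) Apply Lemma~\ref{lem:mirror}$(+)$ to $g_2(t-t_1,r)$ and let $t_1\to-\infty$. We obtain $v\cdot e\ge0$ for $e\in\Sigma$ and $y>0$.

Extended by zero to the ball, $v$ is uniformly Lipschitz in $x$, and $v\cdot e=0$ on $\{y=0\}$. So $v\cdot e\le y/t_0$ on $\{y>0\}$ for some $t_0>0$ and all times. Put $\tau=t-t_1+t_0$ and $g=\phi/r+1/\tau$. This function is admissible, $g(t,1)\ge\alpha$, and by Lemma~\ref{lem:rphi}
\[
\RR_ng=\frac{(r\phi)'}{r\tau}>0 .
\]
Lemma~\ref{lem:mirror}$(-)$ gives $v\cdot e\le y/\tau$. Letting $t_1\to-\infty$, we find $v\cdot e=0$ for $y>0$. Since $\Sigma=-\Sigma$ spans $\R^n$, it follows that $v=0$.
\end{proof}

\begin{corollary}[Local convergence]\label{cor:local}
Let $v_0\in X_0$. If $\alpha\ge2(n-1)$, or if $v_0$ is mirror symmetric, then $v(t)\to0$ uniformly on bounded subsets of $\overline\Omega$.
\end{corollary}
\begin{proof}
Let $t_k\to\infty$. By the uniform regularity, a subsequence of $u(t_k+\cdot,\cdot)$ converges locally uniformly on $\R\times\overline\Omega$ to an entire solution. By Lemma~\ref{lem:planar}(a) or (b), the limit satisfies hypothesis (i) or (ii) of Lemma~\ref{lem:liouville}. So every such limit is $w$.
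\end{proof}

\section{Moving tails and uniform convergence}\label{sec:tails}

\begin{lemma}[Smallness outside a moving annulus]\label{lem:tails}
Let $v_0\in X_0$, and suppose that $v(t)\to0$ locally uniformly. There are $c_1,c_2>0$ such that $|v(t,x)|\to0$ as $t\to\infty$, uniformly on $\{r\le c_1t\}\cup\{r\ge c_2t\}$.
\end{lemma}
\begin{proof}
Let $0<\eps\le b/4$. Put $c=b^2/(48K)$ and
\[
P(\varrho)=\int_0^\varrho\bigl((b/2-q)_+-3c\bigr)\dd q .
\]
The function $P$ is concave with $P(0)=0$ and $P(K)=3cK$, so $P(\varrho)\ge3c\varrho$ on $[0,K]$. Let $\Phi$ solve $\Phi'=P(\Phi)$ on $(-\infty,0]$ with $\Phi(0)=K$. Then $\Phi>0$, $\Phi'\ge3c\Phi$ and $\Phi(-\infty)=0$.

By Lemma~\ref{lem:planar}(a) with $e=\omega$, we can choose $R\ge\max\{1,2A_0\}$ and $T$ so that
\[
h\ge3b/4,\qquad h+a\ge-c\qquad(r\ge R,\ t\ge T),
\]
and so that $(C_n+\eps A_0)R^{-2}<3c^2$. Increase $T$ until $|v|<\eps/2$ for $r\le R$ and $t\ge T$. On $R\le r\le R+c(t-T)$ consider
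\[
\Psi=\eps\chi(r)+\Phi\bigl(r-R-c(t-T)\bigr).
\]
It exceeds $|v|$ on both sides of this region. Suppose that $|v|=\Psi$ for a first time. At that point $|a|\le\eps+\Phi$, so $h+a\ge b/2-\Phi$. Combined with $h+a\ge-c$, this gives $h+a\ge(b/2-\Phi)_+-c$. Hence
\[
L\Phi=\Phi'\bigl(h+a-c-P'(\Phi)\bigr)\ge c\Phi'\ge3c^2\Phi .
\]
By \eqref{eq:chi},
\[
(L-C_nr^{-2})\Psi\ge\bigl(3c^2-(C_n+\eps A_0)R^{-2}\bigr)\Phi>0,
\]
which contradicts \eqref{eq:kato}. Thus $|v|<\Psi$, and $|v|\le2\eps$ for $r\le ct/2$ and large $t$.

For the outer region choose $R'\ge2C_n$ with $|v_0|\le\eps$ for $r\ge R'$. Put $\ell(t)=R'+(K+1)t$. Since $h+a\le K$, the function
\[
\bigl(\eps+Ke^{-(r-\ell(t))}\bigr)\exp\int_0^tC_n\ell(q)^{-2}\dd q
\]
is a supersolution of \eqref{eq:kato} on $r\ge\ell(t)$. It dominates $|v|$ on the parabolic boundary and at infinity, and its last factor is at most $2$. Hence $|v|\le3\eps$ for $r\ge(K+2)t$ and large $t$.
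\end{proof}

The next lemma is a variant of \cite[Lemma~5.6]{Zhao} in which the forcing is measured by its mass.

\begin{lemma}[One-dimensional comparison]\label{lem:oned}
Let $v_0\in X_0$, $\eps>0$ and $2\le T\le S/2$. With $F$ as in \eqref{eq:radial}, define
\begin{align*}
\mathcal U(r)&=\max_\omega\bigl(|a(T,r\omega)|-\eps\bigr)_+,\\
\FF(t,r)&=\max\bigl\{|F(t,r\omega)|:\ \omega\in\Sn,\ |a(t,r\omega)|\ge\eps\bigr\},
\end{align*}
with the value $0$ if $r<1$ or if the set is empty. Put
\[
\mathcal M=\norm{\mathcal U}_{L^1(\R)}+\int_T^S\norm{\FF(t)}_{L^1(\R)}\dd t .
\]
Then
\begin{equation}\label{eq:oned}
\norm{a(S)}_\infty\le\eps+2\sqrt{\mathcal M/S}+\int_{S/2}^S\norm{\FF(t)}_\infty\dd t .
\end{equation}
\end{lemma}
\begin{proof}
On $[T,S]$ both functions are upper semicontinuous and compactly supported. They are therefore decreasing limits of smooth compactly supported functions, and the norms in \eqref{eq:oned} converge along such approximations. So we may replace $\mathcal U$ and $\FF$ by smooth compactly supported majorants.

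Let $U\ge0$ solve
\[
U_t+(b+\eps+U)U_r=U_{rr}+\FF,\qquad U(T)=\mathcal U,
\]
on the line. Where $G=a-\eps-U$ is positive, \eqref{eq:radial} gives
\[
G_t+(b+a)G_r+r^{-1}z\cdot\nabla_SG-G_{rr}-r^{-2}\Delta_SG+U_rG=F-\FF\le0 .
\]
Also $G\le0$ at $t=T$, at $r=1$, and for large $r$. Hence $a\le\eps+U$.

Integration in $r$ gives $\norm{U(S/2)}_{L^1}\le\mathcal M$. Let $\widetilde U$ solve the unforced equation with $\widetilde U(S/2)=U(S/2)$. Oleinik's inequality $\widetilde U_r(S)\le2/S$ and conservation of mass give $\norm{\widetilde U(S)}_\infty^2\le4\mathcal M/S$. With $j(t)=\int_{S/2}^t\norm{\FF(t')}_\infty\dd t'$, the function
\[
\widetilde U\Bigl(t,r-\int_{S/2}^tj\Bigr)+j(t)
\]
is a supersolution of the equation for $U$. This proves the upper bound for $a$. For $-a$, use the equation with drift $b-\eps-U$, which has the same form after the reflection $r\mapsto-r$.
\end{proof}

We record a consequence of the uniform $C^2$ bound and interpolation. For $t\ge1$ we have $\norm{\nabla z}_\infty\le C\norm z_\infty^{1/2}$, and therefore
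\begin{equation}\label{eq:Frough}
|F|\le Cr^{-1}\norm{z(t)}_\infty^{1/2}+Cr^{-2}.
\end{equation}

\begin{lemma}[Local convergence implies uniform convergence]\label{lem:uniform}
If $v_0\in X_0$ and $v(t)\to0$ locally uniformly, then $v_0\in\BB$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:planar}(c) and local convergence give $\norm{z(t)}_\infty\to0$. Fix $\eps>0$. By Lemma~\ref{lem:tails} there is $T\ge2$ such that, for $t\ge T$, the set $\{|a|\ge\eps\}$ lies in $\{c_1t\le r\le c_2t\}$. By \eqref{eq:Frough}, $\norm{\FF(t)}_\infty=o(1/t)$ and $\norm{\FF(t)}_{L^1}=o(1)$. So $\mathcal M=o(S)$, and \eqref{eq:oned} yields $\limsup_{S\to\infty}\norm{a(S)}_\infty\le\eps$.
\end{proof}

\section{Decay rates and the asymptotic profile}\label{sec:rates}

Throughout this section $v_0\in\BB$ and $|v_0|\le Ar^{-\gamma}$, with $\gamma>0$ and $\gamma\ne1$. We put
\[
\beta_*=\min\Bigl\{\frac\gamma{1+\gamma},\frac12\Bigr\},\qquad\xi=r-bt,\qquad
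H_\beta=\Bigl(1+\frac{|\xi|}{(1+t)^{1-\beta}}\Bigr)^{-\gamma}.
\]
Since $v_0\in\BB$, Lemma~\ref{lem:known}(c) applies after a finite time. With \eqref{eq:local}, it provides $c\in(0,b/2)$ such that
\begin{equation}\label{eq:rear}
\sum_{j=0}^2|\nabla^jv|\le Ce^{-ct}\qquad(t\ge2,\ r\le1+ct).
\end{equation}
Combining this with the last assertion of Lemma~\ref{lem:planar}, applied with exponent $\min\{\gamma,1\}$, we get
\begin{equation}\label{eq:z}
\norm{z(t)}_\infty\le C(1+t)^{-\beta_*}.
\end{equation}

\begin{lemma}[Localization near the front]\label{lem:envelope}
Let $0\le\beta\le1/2$ and $\beta<\gamma/(1+\gamma)$. If $\norm{v(t)}_\infty\le C(1+t)^{-\beta}$, then $|v|\le C(1+t)^{-\beta}H_\beta$ for $t\ge0$. Moreover, for $t\ge2$,
\begin{equation}\label{eq:envelope}
|\nabla^jv|\le Ct^{-(1+j)\beta}H_\beta\quad(j=0,1,2),\qquad |F|\le Ct^{-1-2\beta}H_\beta .
\end{equation}
\end{lemma}
\begin{proof}
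For $r\le1+ct$ all the assertions follow from \eqref{eq:rear} and the boundedness of $v$. Put $\tau=1+t$ and $\sigma=\gamma(1-\beta)-\beta>0$. In the region $\{r>1+ct,\ |\xi|>B\tau^{1-\beta}\}$ consider
\[
\Psi=B'\tau^\sigma|\xi|^{-\gamma}\exp\int_0^tC_n(1+cq)^{-2}\dd q .
\]
The last factor is bounded. In this region $|h-b+a|\le C\tau^{-\beta}$ and $\xi^2\ge B^2\tau$. For large $B$ we therefore have
\[
\frac{(L-C_nr^{-2})\Psi}\Psi\ge\frac\sigma\tau-\frac{\gamma|h-b+a|}{|\xi|}-\frac{\gamma(\gamma+1)}{\xi^2}
\ge\frac{\sigma-C/B}\tau>0 .
\]
For large $B'$, the function $\Psi$ dominates $|v|$ on the parabolic boundary. At $t=0$ this is the hypothesis on $v_0$. On $r=1+ct$ it follows from \eqref{eq:rear}. On $|\xi|=B\tau^{1-\beta}$ it follows from the assumed decay. Since $v$ vanishes at infinity, \eqref{eq:kato} gives $|v|\le\Psi$. This proves the first assertion.

For the derivatives, fix $(t_*,x_*)$ with $t_*\ge2$ and $|x_*|\ge1+ct_*$. Put $\omega_*=x_*/|x_*|$ and $\ell=\delta t_*^\beta$, with $\delta$ small and fixed. Use the coordinates
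\[
t=t_*+\ell^2t',\qquad x=x_*+b\omega_*\ell^2t'+\ell x',\qquad -1\le t'\le0,\quad|x'|\le1 .
\]
This tube lies in $\Omega$, and on it $t\ge t_*/2$ and $r\ge ct_*/2$. The variable $\xi$ differs from its value at $(t_*,x_*)$ by at most $\ell\le t_*^{1-\beta}$, so $H_\beta$ changes by a bounded factor.

On the tube, $|w-b\omega_*|\le C(1+\ell)/t_*\le C/\ell$. Hence $\ell(u-b\omega_*)$ is a uniformly bounded solution of the Burgers equation in $(t',x')$, and it satisfies uniform interior H\"older bounds. In these coordinates $v$ solves a linear system with this drift and with potential $\ell^2\nabla w$. The potential is uniformly bounded and Lipschitz, because $|\nabla^kw|\le Cr^{-k}$ and $\ell^2\le t_*$. The interior Schauder estimate bounds $|\nabla^jv(t_*,x_*)|$ by $C\ell^{-j}$ times the supremum of $|v|$ on the tube. This proves the first part of \eqref{eq:envelope}. The second part follows from
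\[
|F|\le Cr^{-1}(|\nabla v|+|v|^2)+Cr^{-2}|v| .\qedhere
\]
\end{proof}

\begin{lemma}[The decay rate]\label{lem:rate}
We have $\norm{v(t)}_\infty\le C(1+t)^{-\beta_*}$.
\end{lemma}
\begin{proof}
By \eqref{eq:z} it suffices to estimate $a$. We use Lemma~\ref{lem:oned} with $T=2$, $S\ge4$ and $0<\eps\le1$.

We first obtain some positive rate. Lemma~\ref{lem:envelope} with $\beta=0$ shows that $\{|a(t)|\ge\eps\}\subset\{r\le Ct\eps^{-1/\gamma}\}$. By \eqref{eq:Frough}, \eqref{eq:rear} and \eqref{eq:z}, we have $\norm{F(t)}_\infty\le Ct^{-1-\beta_*/2}$. Hence $\mathcal M\le C\eps^{-1/\gamma}S^{1-\beta_*/2}$, and
\[
\norm{a(S)}_\infty\le\eps+C\eps^{-1/(2\gamma)}S^{-\beta_*/4}.
\]
Taking for $\eps$ a small negative power of $S$ gives $\norm{v(t)}_\infty\le C(1+t)^{-\beta}$ for some $\beta\in(0,\beta_*)$.

Next suppose that this bound holds for some $\beta\in(0,\beta_*)$ with $(1+\beta_*)\beta\ne\beta_*$. Put $p=(1/\gamma-1)_+$, so that $2+p=1/\beta_*$. For every $\delta>0$,
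\[
\int_{\{H_\beta\ge\delta\}}H_\beta\dd r\le Ct^{1-\beta}\delta^{-p}.
\]
By \eqref{eq:envelope}, $|a|\ge\eps$ implies $H_\beta\ge\eps t^\beta/C$. Therefore
\[
\norm{\mathcal U}_{L^1}\le C\eps^{-p},\qquad
\norm{\FF(t)}_{L^1}\le C\eps^{-p}t^{-(3+p)\beta},\qquad
\norm{\FF(t)}_\infty\le Ct^{-1-2\beta}.
\]
Define $\beta'=\min\{\beta_*,(1+\beta_*)\beta\}$. Then $(2+p)\beta'=\min\{1,(3+p)\beta\}$, and $(3+p)\beta\ne1$. It follows that $\mathcal M/S\le C\eps^{-p}S^{-(2+p)\beta'}$. With $\eps=S^{-\beta'}$, estimate \eqref{eq:oned} becomes
\[
\norm{a(S)}_\infty\le CS^{-\beta'}+CS^{-2\beta}\le CS^{-\beta'}.
\]
We may decrease the initial $\beta$ so that $(1+\beta_*)^k\beta\ne\beta_*$ for all $k$. The iteration then reaches $\beta_*$ in finitely many steps.
\end{proof}

\begin{lemma}[The diffusion wave]\label{lem:profile}
If $\gamma>1$, the limit $M$ in Theorem~\ref{thm:rate}(ii) exists uniformly and is continuous, and \eqref{eq:profile} holds.
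\end{lemma}
\begin{proof}
We may assume that $1<\gamma<2$, and we put $\delta=(\gamma-1)/2$. By Lemma~\ref{lem:rate}, \eqref{eq:envelope} holds with $\beta=1/2$.

\emph{The tangential part.} The angular momenta $Q_{ij}=x_iu_j-x_ju_i$ satisfy $\sum_{i<j}Q_{ij}^2=r^2|z|^2$ and
\[
LQ_{ij}=-2(\partial_iv_j-\partial_jv_i)=O(1/t).
\]
They vanish on the sphere and at infinity. So $r|z|\le C\log t$ for $t\ge2$, and with \eqref{eq:rear} we get $\norm{z(t)}_\infty\le Ct^{-1}\log t$.

\emph{Convergence of the mass.} For large $t$ and $1\le r\le2bt$, write \eqref{eq:radial} as
\[
a_t+(b+a)a_r-a_{rr}-(bt)^{-2}\Delta_Sa=\widetilde F,
\]
where $\widetilde F=F-z\cdot\nabla a+(r^{-2}-(bt)^{-2})\Delta_Sa$. By \eqref{eq:rear} and \eqref{eq:envelope},
\[
|\widetilde F|\le C\bigl(t^{-2}\log t+t^{-5/2}|\xi|\bigr)H_{1/2},
\qquad\text{so}\qquad\int_1^{2bt}|\widetilde F|\dd r\le Ct^{-1-\delta}.
\]
The primitive $\zeta(t,r,\omega)=\int_1^ra(t,q\omega)\dd q$ is bounded. Since $a_r$ is exponentially small at $r=1$, it satisfies
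\begin{equation}\label{eq:HJ}
\zeta_t+b\zeta_r+\tfrac12\zeta_r^2-\zeta_{rr}-(bt)^{-2}\Delta_S\zeta=O(t^{-1-\delta}).
\end{equation}
At $r=2bt$ we have $|a|+|a_r|\le Ct^{-1-\delta}$. Hence $\widehat M(t,\omega)=\zeta(t,2bt,\omega)$ solves $\widehat M_t-(bt)^{-2}\Delta_S\widehat M=O(t^{-1-\delta})$. Duhamel's formula on the sphere gives
\[
\widehat M(t)=\exp\bigl(b^{-2}(T^{-1}-t^{-1})\Delta_S\bigr)\widehat M(T)+O(T^{-\delta}),\qquad t\ge T,
\]
in $C(\Sn)$. The first term converges as $t\to\infty$, and $T$ is arbitrary. So $\widehat M(t)$ converges uniformly to a continuous function $M$. The remaining integral $\int_{2bt}^\infty|a|\dd r$ is $O(t^{-\delta})$.

\emph{Convergence of the primitive.} Fix $\eps>0$ and a smooth function $m(\omega)$ with $|m-M|\le\eps$. Let $B=\sup|\zeta|+\sup|m|$. For large $T$, let $\varphi\ge0$ be smooth, compactly supported, and equal to $1$ on $[-bT,bT]$. Let $Z^\pm(t,\xi,\omega)$ solve
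\[
Z_t+\tfrac12Z_\xi^2=Z_{\xi\xi}\quad(t>T),\qquad Z^\pm(T)=Z_{m(\omega)}(T,\xi)\pm B\varphi(\xi).
\]
The function $Z_{m(\omega)}$ solves the same equation, so $Z^-\le Z_{m(\omega)}\le Z^+$.

The functions $e^{-Z^\pm/2}$ solve the heat equation and are bounded away from zero. At time $T$ they differ from $e^{-Z_{m(\omega)}/2}$ only on a compact set. Hence $Z^\pm-Z_{m(\omega)}\to0$ uniformly as $t\to\infty$. Moreover, $e^{-Z^\pm/2}=\Theta_0^\pm+e^{-m(\omega)/2}\Theta_1^\pm$, with positive functions $\Theta_i^\pm$ that do not depend on $\omega$. This gives
\[
|\Delta_SZ^\pm|\le|\Delta_Sm|+|\nabla_Sm|^2,
\]
independently of $T$. So $Z^\pm(t,r-bt,\omega)$ satisfy \eqref{eq:HJ}, with an error $O(t^{-2})$ that is uniform in $T$.

Choose $T$ so large that two conditions hold. First, the suprema of the errors for $\zeta$ and $Z^\pm$ have total integral at most $\eps$ over $(T,\infty)$. Second, $|\zeta-Z_{m(\omega)}|\le3\eps$ on $r=1$ and on $r=2bt$ for $t\ge T$. At $t=T$ we have $Z^-\le\zeta\le Z^+$ by the choice of $B$. The comparison principle now gives
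\[
Z^--4\eps\le\zeta\le Z^++4\eps\qquad(t\ge T,\ 1\le r\le2bt).
\]
Since $0\le\partial_mZ_m\le1$ and $\eps$ is arbitrary, $\zeta-Z_{M(\omega)}\to0$ uniformly on $1\le r\le2bt$.

The second $r$-derivative of this difference is $O(1/t)$. By interpolation, $a-\mathcal N_{M(\omega)}=o(t^{-1/2})$ uniformly on $1\le r\le2bt$. For $r\ge2bt$ both terms are $o(t^{-1/2})$. Together with the bound on $z$, this proves \eqref{eq:profile}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:local} and Lemma~\ref{lem:uniform} prove (i), and show that mirror symmetric data belong to $\BB$. It remains to prove that $\BB$ is open.

Let $v_0\in\BB$, and choose $T$ with $\norm{v(T)}_\infty<\eps_*/2$. If $\widetilde u$ is another solution, the difference $d=\widetilde u-u$ satisfies $d_t+\widetilde u\cdot\nabla d-\Delta d=-(\nabla u)d$. Hence
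\[
\norm{d(T)}_\infty\le\norm{d(0)}_\infty\exp\int_0^T\norm{\nabla u(t)}_\infty\dd t .
\]
The integral is finite by Lemma~\ref{lem:known}(b). So if $\norm{d(0)}_\infty$ is small, Lemma~\ref{lem:known}(d) applies to $\widetilde u$ from time $T$ on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Parts (i) and (ii) are Lemmas~\ref{lem:rate} and~\ref{lem:profile}. For (iii) we use radial data $v_0=a_0(r)\omega$. They are mirror symmetric, so they lie in $\BB$. By uniqueness the solution stays radial, and
\begin{equation}\label{eq:cons}
a_t+(ha+a^2/2)_r=a_{rr}.
\end{equation}

Suppose first that $a_0\ge0$ is compactly supported and not identically zero. The function $\Theta=\exp(\frac12\int_r^\infty a)$ is bounded and satisfies
\[
\Theta_t+h\Theta_r=\Theta_{rr},\qquad\Theta_r(t,1)=0 .
\]
The integrable weight $W=r^{n-1}s^2$ satisfies $W'=-hW$, so $\int_1^\infty W\Theta\dd r$ is constant in time. Since $\Theta\to e^{M/2}$ pointwise,
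\[
e^{M/2}\int_1^\infty W\dd r=\int_1^\infty W\,\Theta(0,r)\dd r>\int_1^\infty W\dd r .
\]
Thus $M>0$. By \eqref{eq:profile}, $\sqrt t\norm{v(t)}_\infty\to\norm{\mathcal N_M(1)}_\infty>0$.

Now let $\gamma<1$, and let $a_0=\delta r^{-\gamma}$ for $r\ge2$, with $\delta>0$. Fix a nonzero $\varphi\in C_c^\infty(1,2)$ with $\varphi\ge0$. For $S\ge1$ and $B\ge2$ put $Y=BS^{1-\beta_*}$ and
\[
I(t)=\int a(t,r)\,\varphi\Bigl(\frac{r-bt}Y\Bigr)\dd r .
\]
Then $I(0)=c_0Y^{1-\gamma}=c_0B^{1-\gamma}S^{1-2\beta_*}$ with $c_0>0$. Equation \eqref{eq:cons} gives $|I'|\le C(\norm a_\infty^2+\norm a_\infty/Y)$. By part (i), $|I(S)-I(0)|\le CS^{1-2\beta_*}$, with $C$ independent of $B$ and $S$. For a large fixed $B$ we get $I(S)\ge I(0)/2$. Therefore
\[
\norm{a(S)}_\infty\ge cY^{-\gamma}=cB^{-\gamma}S^{-\gamma/(1+\gamma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lip}]
Put $\eps=\norm{v_0}_\infty$. The bound $|u|\le\norm{u_0}_\infty$ gives $|v|\le\eps+2\alpha$, so it suffices to treat small $\eps$. By Lemma~\ref{lem:known}(d) we may then assume that $|v|\le\min\{\eps_1,b/4\}$ for all time.

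Fix $R\ge\max\{1,2A_0\}$ such that $h\ge3b/4$ for $r\ge R$. Lemma~\ref{lem:known}(c) gives $\norm{sv(t)}_2\le\norm s_2\,\eps$. Using \eqref{eq:local} for $t\ge2$ and \eqref{eq:kato} for $t\le2$, we obtain $|v|\le C'\eps$ on $r\le R$. Here $C'\ge1$ depends only on the parameters.

For $r\ge R$ we have $h+a\ge b/2$, so by \eqref{eq:chi} the function $2C'\eps\chi$ is a supersolution of \eqref{eq:kato}. It dominates $|v|$ at $t=0$, at $r=R$ and at infinity. Hence $|v|\le2C'\eps$ everywhere.
\end{proof}

\end{document}
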